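\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\renewcommand{\Pr}{\mathbf{Pr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Short Proofs for Retrieval\\ in Optimal and Almost Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{retrieval} structure returns a prescribed $r$-bit value for each of $n$
keys, and may answer arbitrarily on all other keys. Dietzfelbinger and Pagh
showed that, given fully random hash functions, $nr+O(\log\log n)$ bits suffice
whp.\ for logarithmic query time, and that $(1+\gamma)nr$ bits suffice for query
time $O(1+\log(1/\gamma))$ with linear expected construction time. Their proof
rests on theorems of Cooper and of Calkin about the rank of sparse random
matrices. We give a short proof that needs neither. For the first bound we make
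one column of the matrix dense, after which a single union bound shows that the
matrix is invertible with constant probability. For the second bound we use no
linear algebra: each small bucket of keys stores the number of a random function
that happens to take the right values. This gives space $(1+o(1))nr$ with
constant query time, for all $r=O(\log n)$. The only outside results used are a
Chernoff bound and the existence of linear-space dictionaries.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Think of a switch that serves $n$ known addresses and must send each of them to
one of two exits. If no other address ever arrives, the switch has only $n$
decisions to remember, and one may hope that it can do with about $n$ bits of
memory, however long the addresses are. Dietzfelbinger and Pagh~\cite{DP08}
showed that it can, and that it can still decide quickly. The purpose of this
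paper is to prove their main theorem from first principles, in about two pages.

\subsection{Problem definition}

We are given a set $S$ of $n$ keys from a universe $U=[u]=\{0,\ldots,u-1\}$,
$u=n^{O(1)}$, and a function $f\colon S\to\{0,1\}^r$, where
$1\le r=O(\log n)$. A \emph{retrieval structure} answers a query $x\in S$ with
$f(x)$. Its answer to a query $x\notin S$ is irrelevant.

The model is that of~\cite{DP08}. We use a unit cost RAM whose words can hold a
key, and $n$, $r$, $u$ are known to the query algorithm. Fully random hash
functions, with ranges of our choice, take no space and are evaluated in
constant time. If they turn out to be unsuitable for $S$ we may try again with
independent ones, and then store the number of the successful trial. Query times
are worst case, and ``whp.''\ stands for probability $1-n^{-\Omega(1)}$.
Throughout, $\log$ is to base $2$ and $\ell=\lceil\log n\rceil$.

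\subsection{Motivation}

Since there are $2^{nr}$ functions $f$, no structure can do with fewer than $nr$
bits. Coming close to this bound matters when the values are short compared with
the keys. The best known application is approximate membership: retrieving a
random $r$-bit signature of each key gives a filter with false positive
probability $2^{-r}$ in the same space~\cite[Theorem~2]{DP08}. A result this
basic should have a proof that can be given in full in one lecture.

\subsection{Previous results}

\paragraph{Optimal space.}
The method of~\cite{DP08}, which goes back to~\cite{SH94,MWHC96,CKRT04}, lets
each key XOR a few table cells and fills the table by solving a linear system
over GF$(2)$. For a table of exactly $n$ cells one needs a sparse \emph{square}
matrix that is invertible with constant probability. In~\cite{DP08} this comes
from a theorem of Cooper~\cite{Coo00}, together with a procedure for sampling
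binomially distributed row weights. Porat~\cite{Por09} proposes a sparse square
system as well, without proving the rank bound.

The shortest proof of such a rank bound that we know is by Hu, Liang, Yu, Zhang,
and Zhou~\cite[Lemma~3.3]{HLYZZ24}. It combines Hall's theorem with the
Schwartz--Zippel lemma and requires a field with at least $2n$ elements, so it
does not cover short values. Ferber, Kwan, and Sauermann~\cite{FKS20} give a
short proof for sparse matrices over the reals. Dietzfelbinger and
Walzer~\cite{DW19} achieve constant query time with $O(\log n)$ extra bits for
$r=1$; using $r$ copies costs $O(r\log n)$ extra bits. Hu
\emph{et al.}~\cite{HKLYZZ25} determine the trade-off between space and query
time up to an additive $O(\log^2 n)$ bits.

\paragraph{Almost optimal space.}
For space $(1+\gamma)nr$, the proof in~\cite{DP08} applies Calkin's threshold
theorem~\cite{Cal97} to small blocks of keys, tabulates matrix operations, and
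uses a second retrieval structure for the blocks that fail. Porat~\cite{Por09}
reaches $nr+o(n)$ bits with two levels of buckets, tabulated linear systems, and
a select structure; as noted in~\cite{HKLYZZ25}, this needs $r$ to be somewhat
smaller than $\log n$. Ribbon retrieval~\cite{DDHSW26} uses band matrices and is
efficient in practice.

Belazzougui and Venturini~\cite{BV13} avoid linear systems. They fill a table
with random values and store, for each bucket of keys, the number of a row that
has the right values. Keys are assigned to buckets and columns with the minimal
perfect hash functions of Hagerup and Tholey~\cite{HT01}. Rosch and
Ziegler~\cite{RZ26} describe this scheme and give a backtracking search in the
same spirit. Both papers aim at the finer goal of entropy-bounded space.

\subsection{New contributions}

We give a short, self-contained proof of the following theorem.

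\begin{theorem}\label{thm:main}
For $r=O(\log n)$ and all sufficiently large $n$, in the model above, there are
retrieval structures with
\begin{description}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] $nr+O(\log\log n)$ bits whp., query time $O(\log n)$, and
expected construction time $O(n^3)$;
\item[{\rm(b)}] $(1+o(1))nr$ bits, query time $O(1)$, and expected construction
time $O(n)$.
\end{description}
\end{theorem}

Part~(a) is Theorem~1(a) of~\cite{DP08}. Part~(b) implies Theorem~1(b) of that
paper, which for any fixed $\gamma>0$ and large $n$ asks for $(1+\gamma)nr$ bits,
query time $O(1+\log(1/\gamma))$, and expected construction time $O(n)$. Our time
bounds do not depend on $\gamma$. The structure in~\cite{DP08} has the further
feature that its memory accesses are nonadaptive. This is not part of their
Theorem~1, and our structure for~(b) does not have it.

The ingredients are known, and the contribution is to arrange them so that very
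little remains to be proved. In~(a), the union bound over kernel vectors is
standard~\cite{Cal97,Coo00}, and our treatment of vectors of low weight resembles
that in~\cite[Lemma~3.1]{FKS20}. Random positions with random coefficients are
used in~\cite{HLYZZ24}, and dense columns are added to a sparse matrix
in~\cite{PRTY20}. What we observe is that \emph{one} dense column lets the plain
union bound handle a square matrix over GF$(2)$.

In~(b), storing the number of a fitting random function is the idea
of~\cite{BV13}. Tabulation for tiny buckets and separate storage of exceptional
keys appear in~\cite{HT01,Por09}. We dispense with minimal perfect hashing and
with select structures, since every bucket gets a field of the same length. Long
values are reduced to short ones.

\subsection{Overview of paper}

Section~\ref{sec:optimal} proves part~(a) and Section~\ref{sec:almost} proves
part~(b). The two sections are independent. Appendix~\ref{app:explicit} shows
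that part~(b) holds even without fully random hash functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal space from one union bound}\label{sec:optimal}

\subsection{A sparse matrix with one dense column}

We work over GF$(2)$, with unit vectors $e_0,\ldots,e_{n-1}$. Let $k=20\ell$. By
hashing, each key $x$ receives positions $h_1(x),\ldots,h_k(x)\in\{1,\ldots,n-1\}$
and bits $c_0(x),\ldots,c_k(x)$, all uniform and independent. Positions may
repeat. Let $M$ be the $n\times n$ matrix whose row for $x\in S$ is
\begin{equation}\label{eq:row}
c_0(x)\,e_0+\sum_{j=1}^{k}c_j(x)\,e_{h_j(x)} .
\end{equation}

\begin{lemma}\label{lem:rank}
$M$ is invertible with probability at least $\frac14-o(1)$.
\end{lemma}

\begin{proof}
Let $M'$ consist of columns $1,\ldots,n-1$ of $M$, and fix a vector
$y\in\{0,1\}^{n-1}$ of weight $t\ge1$. The $k$ positions of a key all miss the
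support of $y$ with probability $(1-\frac{t}{n-1})^k\le z$, where
$z=n^{-20t/n}$. If they do not all miss, then the product of the key's row with
$y$ is a nonempty sum of the bits $c_j(x)$, and so is a fair bit. The rows are
independent, hence
\[
\Pr(M'y=0)\le\Bigl(\frac{1+z}{2}\Bigr)^{n}.
\]
We have $\frac{1+z}2\le\max\{z^{1/3},\frac23\}$. This is clear for
$z\le\frac13$. On $[\frac13,1]$ the concave function $z^{1/3}$ is at least
$\frac{1+z}2$, because this holds at both endpoints. Moreover, $z\le n^{-2}$ when
$t\ge n/10$. Thus
\[
\Pr(M'y=0)\le
\begin{cases}
n^{-20t/3}+(2/3)^n & \text{if } t<n/10,\\[2pt]
2^{-n}e^{1/n}      & \text{if } t\ge n/10.
\end{cases}
\]
There are at most $n^t$ vectors $y$ of weight $t$, at most
$(10e)^{n/10}<1.4^n$ of weight below $n/10$, and $2^{n-1}$ altogether. So the
columns of $M'$ are linearly dependent with probability at most
\begin{equation}\label{eq:union}
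\sum_{t\ge1}n^{t}\,n^{-20t/3}\;+\;1.4^n\,(2/3)^n\;+\;2^{n-1}\,2^{-n}e^{1/n}
\;=\;\tfrac12+o(1).
\end{equation}
If they are linearly independent, they span exactly half of $\{0,1\}^n$.
Column~$0$ is uniformly random and independent of $M'$, so it lies in the other
half with probability $\frac12$.
\end{proof}

\subsection{The retrieval structure}

We try new hash functions until $M$ is invertible. Then we solve
$Ma=(f(x))_{x\in S}$ for a vector $a=(a_0,\ldots,a_{n-1})$ of $r$-bit strings,
where addition is bitwise XOR. The structure consists of $a$ and the number of
the successful trial. A query $x$ returns
\[
c_0(x)\,a_0\;\oplus\;\bigoplus_{j=1}^{k}c_j(x)\,a_{h_j(x)} .
\]
This takes time $O(\log n)$, and by~(\ref{eq:row}) it equals $f(x)$ for $x\in S$.

A trial takes time $O(n^3)$ by Gaussian elimination. By Lemma~\ref{lem:rank} it
succeeds with probability at least $\frac15$ for large $n$, so the expected
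construction time is $O(n^3)$. More than $\ell^2$ trials are needed with
probability at most $(4/5)^{\ell^2}=n^{-\omega(1)}$. Hence whp.\ the trial number
takes $O(\log\log n)$ bits, in addition to the $nr$ bits of $a$. This proves
Theorem~\ref{thm:main}(a).

\begin{remark}
With $n$ sparse columns the last term of~(\ref{eq:union}) would tend to $1$, and
the bound would say nothing. A spare column would cost $r$ bits, which is too
much when $r\gg\log\log n$. The dense column avoids both problems, at the price
of one memory access.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost optimal space by table lookup}\label{sec:almost}

We use two textbook facts.
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{Chernoff bound}~\cite[Theorem~4.4]{MU05}. If $X$ is binomially
distributed with mean at most $b$, and $0<\delta\le1$, then
$\Pr(X\ge(1+\delta)b)\le e^{-\delta^2b/3}$.
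\item \emph{Dictionaries}~\cite{FKS84}. Any $N\ge1$ keys from $U$, each with
$O(\log n)$ bits of data, can be stored in $O(N\log n)$ bits so that membership
is tested and the data are found in worst-case constant time. The expected
construction time is $O(N)+(\log n)^{O(1)}$.
\end{itemize}

\subsection{Buckets and fingerprints}

Let
\[
d=\lceil\ell^{1/9}\rceil,\qquad b=d^3,\qquad m=d^3+d^2,\qquad
B=\lceil n/b\rceil,\qquad L=\ell^3 .
\]
We hash each key $x$ to a \emph{bucket} $\beta(x)\in[B]$ and, independently, to a
\emph{fingerprint} $\varphi(x)\in[L]$. The expected size of a bucket is at most
$b$, and we provide room for $m$ keys. Note that $m=\Theta(\ell^{1/3})$ and
$Bm=(1+o(1))n$. A key $x\in S$ is \emph{exceptional} if its bucket contains more
than $m$ keys of $S$, or another key of $S$ with the same fingerprint. The other
keys of $S$ are \emph{regular}.

\begin{lemma}\label{lem:exceptional}
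For large $n$, with probability at least $\frac12$ no more than $n/\ell^2$ keys
are exceptional.
\end{lemma}

\begin{proof}
Fix $x\in S$. The number $X$ of other keys in its bucket is binomial with mean at
most $b$. So the bucket is too full with probability
$\Pr(X\ge(1+1/d)b)\le e^{-d/3}$. Another key has the same bucket and fingerprint
with probability at most $n/(BL)\le b/\ell^3$. Both bounds are $o(\ell^{-2})$,
and Markov's inequality gives the claim.
\end{proof}

We choose $\beta$ and $\varphi$ repeatedly until the bound of the lemma holds.
Each trial takes time $O(n)$, by radix sorting the keys on $(\beta,\varphi)$. The
exceptional keys and their values go into a dictionary of $O(n/\ell)$ bits. It
remains to deal with the regular keys.

\subsection{Short values}

\begin{lemma}\label{lem:short}
Let $1\le\rho\le m$, and let a value $v(x)\in\{0,1\}^\rho$ be given for each
regular key $x$. In expected time $O(n)$ we can build a structure of
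$(1+o(1))n\rho$ bits that returns $v(x)$ in constant time for every regular $x$.
\end{lemma}

\begin{proof}
A \emph{pattern} is a list of at most $m$ pairs $(j,c)\in[L]\times\{0,1\}^\rho$
with distinct first components. The pairs $(\varphi(x),v(x))$ of the regular keys
in one bucket form a pattern. A pattern can be written with
$O(m(\rho+\log L))=O(\ell^{2/3})$ bits. So it fits in a word, and there are only
$n^{o(1)}$ patterns.

A function $g\colon[L]\to\{0,1\}^\rho$ \emph{fits} a pattern if $g(j)=c$ for all
its pairs $(j,c)$. Draw $K=\ell\,2^{m\rho}=n^{o(1)}$ such functions
$g_0,\ldots,g_{K-1}$ at random. A given pattern is fitted by none of them with
probability at most
\[
(1-2^{-m\rho})^K\le e^{-\ell}\le 1/n .
\]
Hence with probability $1-o(1)$ every pattern is fitted by some $g_s$. By
exhaustive search we tabulate such an $s$ for every pattern, and we draw new
functions if this fails. All this takes expected time $n^{o(1)}$.

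Now for each bucket $i$ we assemble its pattern, in constant time per key, and
look up the number $s_i$ of a fitting function. We store the array
$(s_i)_{i\in[B]}$ and the value tables of $g_0,\ldots,g_{K-1}$. For regular $x$ we
then have
\[
v(x)=g_{s_{\beta(x)}}(\varphi(x)),
\]
which is evaluated in constant time. The space is
$B(m\rho+\lceil\log\ell\rceil)+KL\rho=(1+o(1))n\rho$ bits.
\end{proof}

\subsection{Values of any length}

A query first consults the dictionary, which settles the exceptional keys. For
the regular keys there are two cases.

If $r\le m$, we apply Lemma~\ref{lem:short} with $v=f$.

If $r>m$, we number the regular keys within each bucket by $0,1,\ldots$, and
apply Lemma~\ref{lem:short} to these numbers $v(x)\in[m]$, with
$\rho=\lceil\log m\rceil=o(r)$. The value $f(x)$ is stored in cell
$(\beta(x),v(x))$ of a $B\times m$ array of $r$-bit cells. (A query outside $S$
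may produce a number $\ge m$; it then returns $0$.) This takes
$Bmr+O(n\rho)=(1+o(1))nr$ bits.

In both cases the space is $(1+o(1))nr$ bits, a query takes constant time, and
the expected construction time is $O(n)$. This proves
Theorem~\ref{thm:main}(b).\footnote{The trial number for $\beta,\varphi$ fits in
$\ell$ bits except with probability $2^{-n}$. The explicit hash functions of
Appendix~\ref{app:explicit} need no trial number, so with them the space bound
holds with certainty.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}

The structure of Section~\ref{sec:almost} comes close to $nr$ bits only for
enormous $n$. Is there an equally short analysis of a structure that is useful at
realistic sizes? In Section~\ref{sec:optimal} nearly all of the construction time
is spent on the linear system. It would be interesting to have a simple
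construction in near-linear time with the same space and query time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Part (b) with explicit hash functions}\label{app:explicit}

Section~\ref{sec:almost} uses full randomness only in
Lemma~\ref{lem:exceptional}, since the functions $g_s$ are stored. We show that
the lemma also holds for polynomial hashing. Take a prime $p=n^{O(1)}$ with
$p\ge\max\{u,n^3\}$ and a random polynomial $P$ of degree at most $54$ over
GF$(p)$. Read $P(x)\bmod BL$ as the pair $(\beta(x),\varphi(x))$. This function
is stored in $O(\log n)$ bits and evaluated in constant time.

Fix $x\in S$ and condition on $P(x)$. The values at the other keys are $54$-wise
independent. Each of them gives any fixed pair with probability at most
$\frac1{BL}+\frac1p\le\frac{1+1/n}{BL}$, as $BL\le n^2$ for large $n$. So another
key has the same pair as $x$ with probability at most $n/(BL)\le b/\ell^3$, and
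the number $X$ of other keys in the bucket of $x$ has mean $\mu\le n/B\le b$.

Write $X-\mu$ as a sum of centered indicators and expand
$\mathbf{E}((X-\mu)^{54})$. Terms in which some key occurs exactly once vanish.
The remaining terms involve $i\le27$ distinct keys, and those with a given $i$
contribute $O(\mu^i)$ in total. Hence $\mathbf{E}((X-\mu)^{54})=O(b^{27})$, and
by Markov's inequality
\[
\Pr(X\ge m)\le\Pr(|X-\mu|\ge d^2)=O(d^{81}/d^{108})=O(\ell^{-3}).
\]
Both probabilities are again $o(\ell^{-2})$, and the lemma follows as before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
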